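\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of Hopf rigidity for billiards]
      {A short proof of Hopf rigidity for billiards on the Hemisphere
       and Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bialy's theorem that a convex billiard without
conjugate points on the hemisphere or the hyperbolic plane is circular.
One computation covers both surfaces. It uses only finite orbit segments,
the inequality $t+1/t\ge2$ and an integration by parts.
\end{abstract}

\maketitle

\section{Introduction and the result}

Let $S$ be the hemisphere of curvature $1$ or the hyperbolic plane of
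curvature $-1$. We study the billiard inside a simple closed convex curve
$\gamma\subset S$ of class $C^2$ with geodesic curvature $k>0$.

E.~Hopf \cite{H} showed that a Riemannian $2$-torus without conjugate
points is flat. Bialy \cite{B1} found the analogue for billiards in the
Euclidean plane, and Wojtkowski \cite{W} reproved it using the mirror
formula of optics. The theorem for $S$ is again due to Bialy \cite{B2}; see
\cite{B3} for a quantitative version, \cite{B4} for magnetic billiards and
\cite{BM2} for a survey.

The proof in \cite{B2}, which is also the basis of \cite{B3}, constructs a
measurable cocycle by Hopf's limiting procedure and turns it into a
solution of the mirror equation. The two surfaces are then treated
separately, by convexity estimates, the Santal\'o and Gauss--Bonnet
formulas and the respective isoperimetric inequalities (on the sphere,
Fenchel's inequality is an alternative). The proof below needs none of
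these tools and has no cases. We show that one integral is non-positive
when there are no conjugate points, and that the same integral is positive
for every table except a circle.

We recall the definitions. Let $x$ be arc length on $\gamma$, let $P$ be
the perimeter, and let $L(x,y)$ be the distance between $\gamma(x)$ and
$\gamma(y)$. Subscripts $x,y$ denote partial derivatives. A billiard
configuration is a sequence $\{x_n\}$ with $x_n<x_{n+1}<x_n+P$ which obeys
the reflection law
\begin{equation}\label{reflection}
L_y(x_{n-1},x_n)+L_x(x_n,x_{n+1})=0 .
\end{equation}
A Jacobi field along it is a solution $\{\xi_n\}$ of the linearized
equation
\begin{equation}\label{Jacobi}
b_{n-1}\xi_{n-1}+a_n\xi_n+b_n\xi_{n+1}=0,
\end{equation}
where $a_n=L_{yy}(x_{n-1},x_n)+L_{xx}(x_n,x_{n+1})$ and
$b_n=L_{xy}(x_n,x_{n+1})$. The points $x_m,x_n$, $m\ne n$, are conjugate if
$\xi_m=\xi_n=0$ for some non-zero Jacobi field.

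\begin{theorem}[Bialy \cite{B2}]\label{main}
Let $\gamma$ be a simple closed convex $C^2$ curve of positive geodesic
curvature on the hemisphere or the hyperbolic plane. If no billiard
configuration in $\gamma$ has conjugate points, then $\gamma$ is a geodesic
circle.
\end{theorem}

Orbits on a non-contractible invariant curve have no conjugate points, by a
classical fact of Aubry--Mather theory. So, as noted in \cite{B2}, the
theorem has the following consequence.

\begin{corollary}
If the phase cylinder is covered by continuous non-contractible closed
invariant curves of the billiard map, then $\gamma$ is a geodesic circle.
\end{corollary}

We add three remarks on the origin of the argument.

1. Averaging the Jacobi equation of a positive field over the phase space is
the method of \cite{H,B1}. In \cite{B1} it is applied to
$L_{xx}+2L_{xy}+L_{yy}$, and Bialy remarks in \cite{B3} that it is unclear
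how to make that approach work on $S$. We average the weighted expression
\eqref{F} instead. Weights have been used in Hopf-type arguments before,
notably in \cite{B3,BM1}.

2. In the Euclidean plane, the identity of Lemma \ref{identity} is Solanes'
formula for the integral of the inverse chord length
\cite[Section 1.2]{S}; see also \cite{OS}. He obtained it from a
Gauss--Bonnet theorem for surfaces in hyperbolic $3$-space. What is
contributed here is the observation that this integral governs conjugate
points, together with a direct proof of the identity in constant curvature.
No result of \cite{S,OS} is used.

3. With $Y(t)=t$ below, the same proof gives the Euclidean theorem of
\cite{B1}.

Section 2 collects the standard formulas for chords. The absence of
conjugate points is used in Section 3. In Section 4 we prove the integral
identity and deduce the theorem.

\section{Chord formulas}

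The phase cylinder $\Omega$ is the set of oriented chords, that is, of pairs
$(x,y)$ with $x<y<x+P$, modulo $(x,y)\sim(x+P,y+P)$. Let
$\phi,\psi\in(0,\pi)$ be the angles between the oriented chord and the
oriented curve $\gamma$ at $x$ and at $y$. Both $(x,\phi)$ and $(y,\psi)$
are $C^1$ coordinates on $\Omega$, and the billiard map $T$ sends the chord
with initial data $(x,\phi)$ to the chord with initial data $(y,\psi)$.

Put $Y(t)=\sin t$ on the hemisphere and $Y(t)=\sinh t$ on the hyperbolic
plane. We abbreviate $Y=Y(L)$ and $Y'=Y'(L)$. On the hemisphere $L<\pi$,
since a convex curve with $k>0$ contains no antipodal points. So in both
cases $Y>0$ and $1+Y'>0$ on $\Omega$. Set
$$
p=\frac{\sin\phi}{Y},\qquad q=\frac{\sin\psi}{Y}.
$$
The functions $L,\phi,\psi,p,q$ are of class $C^1$ on $\Omega$, and
\begin{equation}\label{first}
\begin{aligned}
L_y&=\cos\psi, &\qquad \phi_y&=q, &\qquad \psi_y&=k(y)-Y'q,\\
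L_x&=-\cos\phi, & \psi_x&=-p, & \phi_x&=Y'p-k(x).
\end{aligned}
\end{equation}
Indeed, in polar coordinates centred at $\gamma(x)$ the metric is
$dr^2+Y(r)^2d\alpha^2$. The curve $\gamma$ is given by
$y\mapsto(r,\alpha)=(L,\phi)$ and makes the angle $\psi$ with the radial
direction. Hence $L_y=\cos\psi$ and $Y\phi_y=\sin\psi$, and its geodesic
curvature is $k(y)=\psi_y+Y'\phi_y$. This is the first row. The second
follows by reversing the orientation, which replaces $(x,y,\phi,\psi)$ by
$(-y,-x,\psi,\phi)$.

From \eqref{first} we get
\begin{equation}\label{second}
\begin{gathered}
L_{xx}=\frac{Y'}{Y}\sin^2\phi-k(x)\sin\phi,\qquad
L_{yy}=\frac{Y'}{Y}\sin^2\psi-k(y)\sin\psi,\\
L_{xy}=\frac{\sin\phi\sin\psi}{Y},
\end{gathered}
\end{equation}
and also the $T$-invariance of the measure
$$
d\mu=\sin\phi\,dx\,d\phi=\frac{\sin\phi\sin\psi}{Y}\,dx\,dy
=\sin\psi\,dy\,d\psi .
$$

Since $\gamma$ is $C^2$, we have $\phi,\psi=O(L)$ as $y-x\to0$ and
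$\pi-\phi,\ \pi-\psi=O(L)$ as $y-x\to P$, uniformly in $x$. Therefore
\begin{equation}\label{ends}
p,q\ \text{are bounded, and}\ \ \phi-\psi\to0\ \
\text{uniformly at both ends of }\Omega .
\end{equation}
In particular, $1/Y$, $Y'/Y$, $k(x)/\sin\phi$ and $k(y)/\sin\psi$ are
$\mu$-integrable, because their products with $d\mu$ have the bounded
densities $pq$, $Y'pq$, $k(x)q$ and $k(y)p$ with respect to $dx\,dy$.

The function we shall integrate is
\begin{equation}\label{F}
F=\frac{L_{xx}}{\sin^2\phi}+\frac{2L_{xy}}{\sin\phi\sin\psi}
+\frac{L_{yy}}{\sin^2\psi}
=\frac{2(1+Y')}{Y}-\frac{k(x)}{\sin\phi}-\frac{k(y)}{\sin\psi}.
\end{equation}

\section{Billiards without conjugate points}

\begin{lemma}\label{average}
If there are no conjugate points, then $\int_\Omega F\,d\mu\le0$.
\end{lemma}

\begin{proof}
Let $(x_n,\phi_n)=T^n(x_0,\phi_0)$ and $\xi_n=\partial x_n/\partial\phi_0$.
Differentiating \eqref{reflection} shows that $\{\xi_n\}$ is a Jacobi field,
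with $\xi_0=0$ and $\xi_1=1/q>0$. Let $n\ge1$. By hypothesis $\xi_n$ never
vanishes, so for fixed $x_0$ the function $\phi_0\mapsto x_n$ is monotone.
It is increasing, because $x_n>x_0$ and $x_n\to x_0$ as $\phi_0\to0$. Thus
the numbers $\eta_n=\xi_n\sin\phi_n$ satisfy $\eta_0=0$ and $\eta_n>0$ for
all $n\ge1$.

Write $Y_n,Y_n'$ for the values of $Y,Y'$ on the chord $(x_n,x_{n+1})$.
Substituting \eqref{second} into \eqref{Jacobi} and dividing by
$\xi_n\sin^2\phi_n$ gives
$$
\frac{2k(x_n)}{\sin\phi_n}
=\frac{Y'_{n-1}+\eta_{n-1}/\eta_n}{Y_{n-1}}
+\frac{Y'_n+\eta_{n+1}/\eta_n}{Y_n},\qquad n\ge1 .
$$
Sum this over $n=1,\dots,N$. For $1\le n\le N-1$ the denominator $Y_n$
occurs twice, and $\eta_{n+1}/\eta_n+\eta_n/\eta_{n+1}\ge2$. The two
remaining ratios, $\eta_0/\eta_1$ and $\eta_{N+1}/\eta_N$, are non-negative.
Hence
$$
\sum_{n=1}^{N}\frac{2k(x_n)}{\sin\phi_n}\ \ge\
\frac{Y_0'}{Y_0}+\frac{Y_N'}{Y_N}+\sum_{n=1}^{N-1}\frac{2(1+Y_n')}{Y_n}.
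$$
Integrate over $(x_0,\phi_0)\in\Omega$. Since $\mu$ is invariant,
$$
2N\int_\Omega\frac{k(x)}{\sin\phi}\,d\mu\ \ge\
2N\int_\Omega\frac{1+Y'}{Y}\,d\mu-2\int_\Omega\frac{d\mu}{Y}.
$$
By invariance again, $k(y)/\sin\psi$ has the same integral as
$k(x)/\sin\phi$. So the last inequality says that
\begin{equation}\label{finite}
\int_\Omega F\,d\mu\le\frac2N\int_\Omega\frac{d\mu}{Y},
\end{equation}
and we let $N\to\infty$.
\end{proof}

\section{Proof of rigidity}

Put $\theta=\phi-\psi\in(-\pi,\pi)$. The next lemma holds for every table.

\begin{lemma}\label{identity}
$\displaystyle
\int_\Omega F\,d\mu=\int_\Omega\frac{1+Y'}{Y^2}\;\theta\sin\theta\;dx\,dy .$
\end{lemma}

\begin{proof}
By \eqref{first},
\begin{equation}\label{theta}
\theta_x=(1+Y')p-k(x),\qquad \theta_y=(1+Y')q-k(y),
\end{equation}
so that $F\,d\mu=(q\theta_x+p\theta_y)\,dx\,dy$. Also by \eqref{first},
$$
q_x=\frac{Y'\cos\phi\sin\psi-\sin\phi\cos\psi}{Y^2},\qquad
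p_y=\frac{\cos\phi\sin\psi-Y'\sin\phi\cos\psi}{Y^2}.
$$
Their sum is $-(1+Y')Y^{-2}\sin\theta$, and therefore
$$
q\theta_x+p\theta_y=(\theta q)_x+(\theta p)_y
+\frac{1+Y'}{Y^2}\,\theta\sin\theta .
$$
Integrate this over the annulus $\varepsilon\le y-x\le P-\varepsilon$. The
first two terms on the right give the difference of the integrals of
$\theta(p-q)\,dx$ over the two boundary circles, which tends to $0$ with
$\varepsilon$ by \eqref{ends}. The left side is bounded and the last term is
non-negative, so we may let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The integrand on the right in Lemma \ref{identity} is continuous and
non-negative, and it vanishes only where $\theta=0$. By Lemma \ref{average}
its integral is at most $0$. Hence $\theta\equiv0$. Then $p=q$, and
\eqref{theta} gives $k(x)=k(y)$ for every chord. So $\gamma$ is a closed
curve of constant geodesic curvature, that is, a geodesic circle.
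\end{proof}

\begin{remark}
Inequality \eqref{finite} used only that $\xi_1,\dots,\xi_{N+1}$ vanish
nowhere. Thus a non-circular table has conjugate points $x_0,x_n$ with
$n\le N+1$ as soon as
$N>2\int_\Omega Y^{-1}d\mu\,\big/\int_\Omega F\,d\mu$.
\end{remark}

\end{document}
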